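\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[tm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}_2}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{tm}{section}
\numberwithin{equation}{section}

\begin{document}
\title{On an elementary construction of self-similar profiles\\
for a kinetic equation of weak turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kierkels and Vel\'azquez constructed self-similar solutions with fat tails to a
quadratic kinetic equation from the weak turbulence theory of the nonlinear
Schr\"odinger equation. We give a short proof of their theorem, which covers
finite and infinite energy at once. It consists of Brouwer's theorem on a simplex
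and two tightness estimates. We also give short proofs of their power law
asymptotics and exponential bounds. The exponential lower bound, previously known
for averages, is obtained pointwise.
\end{abstract}

\section{Introduction}
Weak turbulence theory models the exchange of energy between weakly interacting
waves by kinetic equations (cf.~\cite{N11}). For the cubic Schr\"odinger equation,
the isotropic kinetic equation was analysed by Escobedo and Vel\'azquez
\cite{EV15}. Its solutions with finite mass typically concentrate at frequency
zero. The part $G$ that remains outside this condensate is then formally governed
by a quadratic equation, with weak form
\begin{equation}\label{eq:kinetic}
\partial_t\int\varphi(x)G(t,x)\dd x
=\frac12\iint\frac{G(t,x)G(t,y)}{\sqrt{xy}}\D[\varphi](x,y)\dd x\dd y,
\end{equation}
where
\[
\D[\varphi](x,y)=\varphi(x+y)+\varphi(|x-y|)-2\varphi(x\vee y).
\]
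One looks for solutions that equal $t^{-1}\Phi(xt^{-1/\rho})$ for $x>0$, with
$\rho\in(1,2]$, and that keep their total mass constant by means of a Dirac mass
at the origin. Inserting this form in \eqref{eq:kinetic} gives equation
\eqref{eq:profile} below for $\Phi$.\\

Kierkels and Vel\'azquez solved that equation for $\rho=2$ in \cite{KV15}, and for
$\rho\in(1,2)$ in \cite{KV16}. In the latter paper they also showed that $\Phi$
decays like $x^{-\rho}$ if $\rho<2$, and exponentially if $\rho=2$. These results
are surveyed in \cite{K16}. We know of no other proof of them.

The construction in \cite{KV16} adapts the dynamical method developed for
coagulation equations in \cite{EMR05} and \cite{NV13}. A semigroup is built for a
doubly regularized evolution problem, and its weak-$*$ continuity is proved by
duality. A set of measures with prescribed tail is shown to be invariant, by
comparison with a fractional heat equation. A fixed point theorem of Tychonoff
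type is then applied, and the two regularizations are removed in turn.

Here we prescribe the \emph{mass} of $\Phi$ and leave its tail free. On a finite
grid, Brouwer's theorem gives a probability vector that solves the equation up to
an unknown eigenvalue, and conservation of \emph{energy} forces this eigenvalue to
be the right one. Two test functions show that no mass is lost when the grid is
refined, so the limit is a nonzero profile. No evolution problem is solved and no
tail has to be propagated: the power law follows afterwards from the equation
itself.

The proofs use only Brouwer's theorem, Prokhorov's theorem and basic real analysis.
Some computations originate in \cite{KV16}. We say so where they occur, and prove
them in full.\\

Section \ref{sec:results} fixes the notation and states the theorems. The
existence proof is Section \ref{sec:existence}. Section \ref{sec:regularity} shows
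that profiles are continuous functions, controlled pointwise by their tail
integrals. This is applied to $\rho<2$ in Section \ref{sec:power}, and to $\rho=2$
in Section \ref{sec:exp}.

\section{Notation and results}\label{sec:results}
We write $\vee$ and $\wedge$ for maximum and minimum, and
$\Delta_y^2u(x)=u(x+y)+u(x-y)-2u(x)$. Integration against a measure $\Phi$ is
written $\Phi(x)\dd x$, whether or not $\Phi$ has a density. Unless indicated
otherwise, integrals run over $(0,\infty)$.

\begin{df}
Given $\rho\in(1,2]$, a \emph{$\rho$-profile} is a finite nonnegative measure
$\Phi$ on $(0,\infty)$ such that for all $\varphi\in C_c^1([0,\infty))$
\begin{multline}\label{eq:profile}
\int\big(x\varphi'(x)-(\rho-1)(\varphi(x)-\varphi(0))\big)\Phi(x)\dd x\\
=\frac\rho2\iint\frac{\Phi(x)\Phi(y)}{\sqrt{xy}}\D[\varphi](x,y)\dd x\dd y.
\end{multline}
Its \emph{mass} is $m=\Phi((0,\infty))$, its \emph{energy} is
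$\int x\Phi(x)\dd x$, and we put
\[
\|x\Phi\|_\rho=\sup_{r>0}\;r^{\rho-2}\int(x\wedge r)\Phi(x)\dd x.
\]
\end{df}

\begin{rk}
In \cite{KV16} the measures live on $[0,\infty)$. An atom at the origin
contributes to neither side of \eqref{eq:profile}, so nothing is lost by discarding
it. The content of the existence theorem is that there is a solution which does not
vanish on $(0,\infty)$.
\end{rk}

\begin{rk}\label{rk:scaling}
If $\Phi$ is a $\rho$-profile and $c>0$, then so is $\Phi(cx)$, that is, $c^{-1}$
times the image of $\Phi$ under $x\mapsto x/c$. Indeed, both sides of
\eqref{eq:profile} for this measure equal $c^{-1}$ times those for $\Phi$ with test
function $\varphi(\cdot/c)$. The mass is multiplied by $c^{-1}$, and
$\|x\Phi\|_\rho$ by $c^{-\rho}$.
\end{rk}

We use two elementary facts about $\D$. If $\psi$ is $L$-Lipschitz, then
\begin{equation}\label{eq:lip}
|\D[\psi](x,y)|\le2L(x\wedge y)\le2L\sqrt{xy}.
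\end{equation}
For the function $\psi(x)=x\wedge r$, with $r>0$, we have
\begin{equation}\label{eq:K}
-\D[\psi](x,y)=K_r(x,y):=\big((x\wedge y)-|(x\vee y)-r|\big)_+.
\end{equation}
Note that $0\le K_r\le\sqrt{xy}$, and that $K_r(x,y)=0$ unless $x+y>r$.

\subsection{Statement of main results}
The three theorems below contain the three theorems of \cite{KV16}.

\begin{tm}[Existence]\label{tm:existence}
For every $\rho\in(1,2]$ there is a $\rho$-profile of mass one.
\end{tm}

Every profile has a continuous density on $(0,\infty)$ by Proposition
\ref{pr:pointwise}, and pointwise statements refer to this density.

\begin{tm}[Power law asymptotics]\label{tm:power}
Let $\rho\in(1,2)$, and let $\Phi$ be a nonzero $\rho$-profile. Then
$A:=\|x\Phi\|_\rho$ is positive and finite, and
\[
\Phi(r)=(2-\rho)(\rho-1)A\,r^{-\rho}+O(r^{-2})\quad\text{as }r\to\infty.
\]
\end{tm}

By Remark \ref{rk:scaling}, every $A>0$ occurs. In particular, for each
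$\rho\in(1,2)$ there is a profile with finite mass, infinite energy,
$\|x\Phi\|_\rho=1$, and $\Phi(r)\sim(2-\rho)(\rho-1)r^{-\rho}$.

\begin{tm}[Exponential bounds]\label{tm:exp}
Let $\Phi$ be a nonzero $2$-profile. Then $\Phi>0$ on $(0,\infty)$, and there are
$a,c\in(0,1)$ such that
\[
ce^{-r/a}\le\Phi(r)\le\frac{e^{-ar}}{c}\ \text{ for }r\ge1,\qquad
\int_R^{R+1}\Phi(x)\dd x\ge ce^{-R/a}\ \text{ for }R\ge0.
\]
\end{tm}

\begin{rk}
The pointwise lower bound was left open in \cite[Sec.~6]{KV16} and in \cite{K16}.
A separate proposition of \cite{KV16} shows that profiles are smooth. We neither
use nor reprove that fact.
\end{rk}

\section{Existence of self-similar profiles}\label{sec:existence}
Passing through a finite stationary system is the strategy of Fournier and
Lauren\c{c}ot \cite{FL05} for the coagulation equation. The use of Brouwer's
theorem for a normalized positive map comes from a classical proof of Perron's
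theorem on matrices (cf.~\cite{M00}). To apply it here we need a discretization
that conserves energy. The collisions do so, but the linear terms in
\eqref{eq:profile} remove energy at rate $2-\rho$. We put this energy back at the
largest grid point.

Fix $\rho\in(1,2]$. For $n\in\mathbb N$ let
$\Lambda_n=\{\frac1n,\frac2n,\dots,n\}$, and let $\mathcal P_n$ be the simplex of
probability vectors on $\Lambda_n$. Functions $\psi$ on $\Lambda_n$ are always
extended by $\psi(0)=0$. We set
\begin{gather*}
\langle p,\psi\rangle=\sum_{x\in\Lambda_n}p(x)\psi(x),\qquad
\nabla_n\psi(x)=n\big(\psi(x)-\psi(x-\tfrac1n)\big),\\
Q_n(p,\psi)=\frac12\sum_{\substack{x,y\in\Lambda_n\\x+y\le n}}
\frac{p(x)p(y)}{\sqrt{xy}}\D[\psi](x,y),\qquad
\sigma(p)=\frac{2-\rho}{n}\langle p,x\rangle.
\end{gather*}
For $p\in\mathcal P_n$ we have $0\le\sigma(p)\le2-\rho$.

\subsection{The discrete problem}
\begin{pr}\label{pr:discrete}
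There is $p_n\in\mathcal P_n$ such that for all $\psi:\Lambda_n\to\mathbb R$
\begin{equation}\label{eq:discrete}
(\rho-1)\langle p_n,\psi\rangle+\sigma(p_n)\psi(n)
=\langle p_n,x\nabla_n\psi\rangle-\rho\,Q_n(p_n,\psi).
\end{equation}
\end{pr}
\begin{proof}
Define the continuous map $F:\mathcal P_n\to\mathbb R^{\Lambda_n}$ by
\[
\langle F(p),\psi\rangle=(\rho-1)\langle p,\psi\rangle+\sigma(p)\psi(n)
-\langle p,x\nabla_n\psi\rangle+\rho\,Q_n(p,\psi).
\]
We need a zero of $F$. Taking $\psi(x)=x$, for which $\D[\psi]=0$, gives
\begin{equation}\label{eq:energy}
\langle F(p),x\rangle=\big((\rho-1)+(2-\rho)-1\big)\langle p,x\rangle=0.
\end{equation}
Taking for $\psi$ the indicator function of $z\in\Lambda_n$, and dropping the
nonnegative terms, gives
\[
F(p)(z)\ge-nz\,p(z)-\rho\sum_{x\vee y=z}\frac{p(x)p(y)}{\sqrt{xy}}
\ge-(n^2+2\rho n)p(z)\ge-5n^2p(z).
\]
Thus $T(p)=p+F(p)/(5n^2)$ has nonnegative entries. It is not zero, since
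$\langle T(p),x\rangle=\langle p,x\rangle>0$ by \eqref{eq:energy}. Hence
$p\mapsto T(p)/\langle T(p),1\rangle$ maps the simplex $\mathcal P_n$ continuously
into itself, and by Brouwer's theorem it has a fixed point $p_n$. This means that
$T(p_n)=\lambda p_n$ for some $\lambda>0$. Both $T(p_n)$ and $p_n$ have the same
positive energy, so $\lambda=1$ and $F(p_n)=0$.
\end{proof}

\subsection{Tightness}
We regard $p_n$ as a probability measure on $(0,\infty)$. The second estimate below
is a discrete version of the dyadic bound at the start of \cite[Sec.~4]{KV16}.

\begin{lm}\label{lm:tight}
For all $n\in\mathbb N$ and $\delta\in(0,\frac12]$,
\begin{gather}
(\rho-1)\langle p_n,\log(1+x)\rangle+\sigma(p_n)\log(1+n)\le3,\label{eq:infty}\\
p_n((0,\delta])\le9\sqrt\delta.\label{eq:zero}
\end{gather}
\end{lm}
\begin{proof}
Use $\psi(x)=\log(1+x)$ in \eqref{eq:discrete}. Then
$x\nabla_n\psi(x)\le x/(1+x-\frac1n)\le1$, and $|Q_n(p_n,\psi)|\le1$ by
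\eqref{eq:lip}. This proves \eqref{eq:infty}.

Next use $\psi(x)=x\wedge r$. The left side of \eqref{eq:discrete} is at most
$(\rho-1)r+(2-\rho)r=r$, and $\nabla_n\psi\ge0$. By \eqref{eq:K},
\[
\frac12\sum_{x+y\le n}p_n(x)p_n(y)\frac{K_r(x,y)}{\sqrt{xy}}\le r.
\]
Let $0<s\le\frac14$ and $r=\frac32s$. For $x,y\in(s,2s]$ we have $x+y\le n$,
$K_r(x,y)\ge\frac s2$ and $\sqrt{xy}\le2s$. Therefore $p_n((s,2s])^2\le12s$. Summing
the square roots over $s=2^{-j}\delta$, $j\ge1$, gives \eqref{eq:zero}.
\end{proof}

\subsection{Proof of Theorem \ref{tm:existence}}
\begin{proof}
By Lemma \ref{lm:tight} the measures $p_n$ are tight on the open half-line
$(0,\infty)$, and $\sigma(p_n)\to0$. By Prokhorov's theorem a subsequence converges
to a probability measure $\Phi$ on $(0,\infty)$, when tested against bounded
continuous functions. Along it, $p_n\otimes p_n\to\Phi\otimes\Phi$ in the same
sense.

Given $\varphi\in C_c^1([0,\infty))$, use $\psi=\varphi-\varphi(0)$ in
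\eqref{eq:discrete}. Since $\psi$ is bounded, $\sigma(p_n)\psi(n)\to0$. Since
$\varphi'$ is continuous with compact support, $x\nabla_n\psi\to x\varphi'$
uniformly. The function $\D[\psi]/\sqrt{xy}=\D[\varphi]/\sqrt{xy}$ is continuous on
$(0,\infty)^2$, and bounded by \eqref{eq:lip}. The pairs omitted from $Q_n$ have
total weight at most $2p_n((\frac n2,\infty))$, which tends to zero. Each term of
\eqref{eq:discrete} thus converges, and the limit is \eqref{eq:profile}.
\end{proof}

\section{Regularity, and a pointwise estimate}\label{sec:regularity}
From now on $\Phi$ is an arbitrary $\rho$-profile, of mass $m>0$. We write
$f(x)=\Phi(x)/\sqrt x$, and
\begin{gather*}
M(r)=\Phi((r,\infty)),\qquad U(r)=\int(x\wedge r)\Phi(x)\dd x=\int_0^rM(s)\dd s,\\
I(r)=\iint K_r(x,y)f(x)f(y)\dd x\dd y\in[0,m^2].
\end{gather*}
The following identity, and the idea of differentiating it, are taken from
\cite[Secs.~4--5]{KV16}.

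\begin{lm}
For all $r>0$,
\begin{equation}\label{eq:flux}
rM(r)=(2-\rho)U(r)+\tfrac\rho2I(r).
\end{equation}
\end{lm}
\begin{proof}
The function
$\psi_\varepsilon(x)=\frac1\varepsilon\int_r^{r+\varepsilon}(x\wedge s)\dd s$ is of
the form $\varphi-\varphi(0)$ with $\varphi\in C_c^1([0,\infty))$. It is
$1$-Lipschitz, and as $\varepsilon\to0$ we have $\psi_\varepsilon\to x\wedge r$ and
$\psi_\varepsilon'\to\mathbf 1_{\{x\le r\}}$ pointwise. By \eqref{eq:lip},
\eqref{eq:K} and dominated convergence, \eqref{eq:profile} becomes
\[
\int_{(0,r]}x\Phi(x)\dd x-(\rho-1)U(r)=-\tfrac\rho2I(r).
\]
The first term equals $U(r)-rM(r)$.
\end{proof}

\begin{pr}\label{pr:pointwise}
The measure $\Phi$ has a continuous density on $(0,\infty)$. There is a constant
$C$, depending only on $m$, such that
\begin{equation}\label{eq:pointwise}
|r\Phi(r)-(\rho-1)M(r)|\le\frac CrM\big(\tfrac r4\big)\quad\text{for all }r\ge1.
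\end{equation}
\end{pr}
\begin{proof}
For $y\le x$, the map $r\mapsto K_r(x,y)$ is Lipschitz with derivative
$\sgn(x-r)\mathbf 1_{\{|x-r|<y\}}$, whose $L^1$ norm is $2y$. Moreover,
\begin{equation}\label{eq:finite}
\iint2(x\wedge y)f(x)f(y)\dd x\dd y\le2m^2.
\end{equation}
By Fubini's theorem $I$ is absolutely continuous. Then \eqref{eq:flux} shows that
$M$ is locally absolutely continuous, so $\Phi$ has a density.

For $s\in\mathbb R$ put $k(s)=\int_{|s|}^\infty f(y)\dd y$. The left side of
\eqref{eq:finite} equals $\|k\|_{L^2(\mathbb R)}^2$, so $k\in L^2(\mathbb R)$.
Differentiating \eqref{eq:flux}, we get for almost every $r>0$
\begin{equation}\label{eq:density}
r\Phi(r)=(\rho-1)M(r)-\rho J(r),
\end{equation}
where $J=\frac12I'$ is obtained by integrating over $|x-r|<y<x$:
\[
J(r)=\int f(x)g_r(x)\dd x,\qquad
g_r(x)=\mathbf 1_{\{x>r/2\}}\sgn(x-r)\big(k(x-r)-k(x)\big).
\]
Note that $|g_r(x)|\le\mathbf 1_{\{x>r/2\}}k(x-r)$. Young's inequality for the
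convolution of an $L^1$ and an $L^2$ function gives, for $R>0$,
\[
\|J\|_{L^2(R,\infty)}\le\|k\|_{L^2}\|f\|_{L^1(R/2,\infty)}
\le2mR^{-1/2}M\big(\tfrac R2\big).
\]
Hence, by \eqref{eq:density},
\begin{equation}\label{eq:L2}
\|\Phi\|_{L^2(R,\infty)}\le\big(1+\tfrac{4m}R\big)R^{-1/2}M\big(\tfrac R2\big).
\end{equation}
In particular $f\in L^2(R,\infty)$ for every $R>0$. By continuity of translations
and dominated convergence, $r\mapsto g_r$ is continuous into $L^2$. So $J$ is
continuous on $(0,\infty)$, and $\Phi$ has a continuous representative satisfying
\eqref{eq:density} everywhere. Finally, the Cauchy--Schwarz inequality gives
$|J(r)|\le2mr^{-1/2}\|\Phi\|_{L^2(r/2,\infty)}$. Together with \eqref{eq:L2} for
$R=\frac r2$, this proves \eqref{eq:pointwise}.
\end{proof}

\section{Power law asymptotics -- Theorem \ref{tm:power}}\label{sec:power}
The monotonicity of $r^{\rho-2}U(r)$ used here was observed in
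\cite[Sec.~4]{KV16}.

\begin{proof}[Proof of Theorem \ref{tm:power}]
By \eqref{eq:flux},
\[
\big(r^{\rho-2}U(r)\big)'=\tfrac\rho2r^{\rho-3}I(r)\in[0,m^2r^{\rho-3}].
\]
Since $\rho<2$, the positive function $r^{\rho-2}U(r)$ increases to a finite limit,
which is its supremum $A$. Integrating from $r$ to $\infty$ gives
$0\le Ar^{2-\rho}-U(r)\le m^2/(2-\rho)$. Returning to \eqref{eq:flux}, we find
\[
|M(r)-(2-\rho)Ar^{1-\rho}|\le m^2/r.
\]
By \eqref{eq:pointwise}, $\Phi(r)=(\rho-1)M(r)/r+O(r^{-2})$, and the theorem
follows.
\end{proof}

\section{Exponential bounds -- Theorem \ref{tm:exp}}\label{sec:exp}
In this section $\rho=2$.

\subsection{The upper bound}
The proof in \cite{KV16}, following \cite{NV14}, estimates all moments
recursively. We replace the recursion by one differential inequality for a
generating function.

\begin{pr}\label{pr:upper}
For all $R>0$ we have $M(R)\le2m\,e^{-R/(30m)}$.
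\end{pr}
\begin{proof}
Since $K_r\le\sqrt{xy}\,\mathbf 1_{\{x+y>r\}}$, identity \eqref{eq:flux} yields
\begin{equation}\label{eq:conv}
rM(r)=I(r)\le mM(r)+\int_0^rM(r-y)\Phi(y)\dd y.
\end{equation}
Fix $R$, and let $W(b)=\int_0^Re^{br}M(r)\dd r$ for $b\in\mathbb R$. Integration by
parts gives
\begin{equation}\label{eq:parts}
e^{bR}M(R)+\int_0^Re^{by}\Phi(y)\dd y=m+bW(b).
\end{equation}
Multiply \eqref{eq:conv} by $e^{br}$ and integrate over $(0,R)$. Using
\eqref{eq:parts}, we obtain
\[
W'\le mW+W\int_0^Re^{by}\Phi(y)\dd y\le(2m+bW)W.
\]
Start from $b=-1/m$, where $W\le m^2$. As long as $bW\le m$ we have $W'\le3mW$, and
hence $W(b)\le m^2e^{3(1+mb)}$. For $b\le1/(30m)$ this bound implies
$bW\le me^{3.1}/30<m$. By continuity, $bW<m$ therefore holds up to $b=1/(30m)$. The
claim is \eqref{eq:parts} at this value of $b$.
\end{proof}

\subsection{The lower bound}
As in \cite[Sec.~6.2]{KV16}, we bound the profile from below by the square of its
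size at a smaller scale, and iterate. That paper obtains such a bound from
subsolutions of a dual evolution problem. We use instead the standard comparison
argument for nonlocal operators, and touch a mollification of $f$ from below by a
parabola. For $\delta>0$ and $s>2\delta$, let
\[
S_\delta(s)=\int_\delta^{s/2}f(y)f(s-y)\dd y+\int_\delta^\infty f(y)f(s+y)\dd y.
\]

\begin{lm}\label{lm:minimum}
For each $\delta>0$ there is a constant $C_\delta$ such that
\[
\inf_{|s-R|<2\delta}S_\delta(s)\le C_\delta R^{3/2}f(R)\quad\text{for all }R\ge4\delta.
\]
\end{lm}
\begin{proof}
Let $\varepsilon\in(0,\delta)$. Let $\eta\in C_c^\infty((-\varepsilon,\varepsilon))$
be even, nonnegative, nonincreasing on $(0,\infty)$, and of integral one. Put
$u(z)=\int\eta(x-z)f(x)\dd x$ for $z\ge2\delta$.

For $z\ge3\delta$, use $\varphi(x)=\eta(x-z)$ in \eqref{eq:profile}. Since
$\varphi\ge0$ and $(x^{3/2}-z^{3/2})\eta'(x-z)\le0$, the left side is at most
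$-z^{3/2}u'(z)$. The right side is
$2\iint_{\{x>y\}}f(x)f(y)\Delta_y^2\varphi(x)\dd x\dd y$. If $y<\delta$, then
$\Delta_y^2\varphi(x)=0$ for $x\le y$, so integrating in $x$ gives
$f(y)\Delta_y^2u(z)$. On $\{x>y>\delta\}$, the terms $\varphi(x\pm y)$ together
integrate to $\int\eta(s-z)S_\delta(s)\dd s$. The term $-2\varphi(x)$ contributes
at least $-2u(z)\int_\delta^\infty f$. Thus
\begin{equation}\label{eq:super}
\inf_{|s-z|<\delta}S_\delta(s)\le-\tfrac12z^{3/2}u'(z)
-\int_0^\delta f(y)\Delta_y^2u(z)\dd y+2u(z)\int_\delta^\infty f(y)\dd y.
\end{equation}

Let $\theta>u(R)$, and consider $v(z)=u(z)+\theta(z-R)^2/\delta^2$ on
$[2\delta,\infty)$. We have $v(R)<\theta$, while $v(z)\ge\theta$ if
$|z-R|\ge\delta$. So $v$ attains its minimum at a point $z$ with $|z-R|<\delta$,
and in particular $3\delta<z<2R$. At this point $v<\theta$, $v'=0$, and
$\Delta_y^2v\ge0$ for $y<\delta$. Hence
\[
u(z)\le\theta,\qquad-u'(z)\le\frac{2\theta}{\delta},\qquad
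-\Delta_y^2u(z)\le\frac{2\theta y^2}{\delta^2}.
\]
Inserting these in \eqref{eq:super} gives
\[
\inf_{|s-R|<2\delta}S_\delta(s)
\le\theta\Big(\frac{(2R)^{3/2}}{\delta}+\frac{2m}{\sqrt\delta}\Big)
\le C_\delta R^{3/2}\theta,
\]
with $C_\delta$ independent of $\varepsilon$ and $R$. Let $\theta\downarrow u(R)$,
and then $\varepsilon\to0$. As $f$ is continuous, $u(R)\to f(R)$.
\end{proof}

\begin{pr}\label{pr:lower}
We have $f>0$ on $(0,\infty)$, and there is $b>0$ such that $f(r)\ge e^{-br}$ for
all $r\ge1$.
\end{pr}
\begin{proof}
Restrict the first integral in $S_\delta(s)$ to $y\in(\frac s2-\delta,\frac s2)$.
Lemma \ref{lm:minimum} then gives
\begin{equation}\label{eq:doubling}
\delta\Big(\min_{|y-R/2|\le2\delta}f(y)\Big)^2\le C_\delta R^{3/2}f(R)
\quad\text{for }R\ge6\delta.
\end{equation}
The set $P=\{f>0\}$ is open and nonempty. If $x,y\in P$ and $x>y$, then for small
$\delta$ the second integral in $S_\delta(s)$ is bounded away from zero on
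$|s-(x-y)|<2\delta$. So $x-y\in P$ by Lemma \ref{lm:minimum}, and $P$ contains an
interval $(0,\ell)$. By \eqref{eq:doubling} with small $\delta$, $x\in P$ implies
$2x\in P$. Hence $P=(0,\infty)$.

For $n\ge1$ put $R_n=4+2^n$ and $\mu_n=1\wedge\min_{[1,R_n]}f>0$. If
$R\in[R_n,R_{n+1}]$, then $[\frac R2-2,\frac R2+2]\subset[1,R_n]$. By
\eqref{eq:doubling} with $\delta=1$, there is thus $\kappa\in(0,1]$ such that
$\mu_{n+1}\ge\kappa R_{n+1}^{-3/2}\mu_n^2$ for all $n$. Equivalently,
\[
2^{-n-1}\log\mu_{n+1}\ge2^{-n}\log\mu_n-2^{-n-1}\log\big(R_{n+1}^{3/2}/\kappa\big).
\]
The last term is summable, so $\mu_n\ge\exp(-B2^n)$ for some $B>0$. Given $r\ge1$,
choose $n\ge1$ with $r\le2^n\le2r$. Then $f(r)\ge\mu_n\ge e^{-2Br}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:exp}]
The upper bound follows from \eqref{eq:pointwise} and Proposition \ref{pr:upper}.
Positivity and the pointwise lower bound follow from Proposition \ref{pr:lower},
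since $\Phi(r)=\sqrt r\,f(r)$. Integration gives the last bound for $R\ge1$, after
decreasing $c$. For $R\in[0,1]$ it holds because
$\int_R^{R+1}\Phi\ge\frac12\min_{[1/2,2]}\Phi>0$.
\end{proof}

\end{document}
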